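\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\con}[1]{\overline{#1}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A sharp threshold for uniqueness]{On the sharp H\"older threshold for uniqueness\\ in Dirichlet problems of elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

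\begin{document}

\begin{abstract}
We determine how much regularity forces uniqueness in the Dirichlet problem for elliptic systems on Lipschitz domains. Solutions of class $C^{1/2}$ with zero boundary values vanish. For every $\gamma<1/2$ and in every dimension, we construct a strongly elliptic system with constant coefficients and a bounded Lipschitz domain that carry infinitely many independent $C^\gamma$ solutions with zero boundary values. We also find the sharp dimension of their singular set. On the upper half-plane we obtain a system with transversally independent coefficients whose $L^p$ Dirichlet problem is solvable for all data and all $2\le p<\infty$, but never uniquely.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a Lipschitz domain in $\R^d$, $d\ge2$, and consider on $\Omega$ an elliptic system
\begin{equation}\label{eq:system}
-\sum_{i,j=1}^d\sum_{\beta=1}^m\partial_i\big(A_{i,j}^{\alpha,\beta}\,\partial_ju^\beta\big)=0,\qquad \alpha=1,\dots,m,
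\end{equation}
with bounded measurable complex coefficients. We abbreviate it as $\Le u=-\div A\nabla u=0$. If $A$ is constant and $\Omega$ lies above a Lipschitz graph, flattening the boundary gives a system on $\R^{1+n}_+$, $n=d-1$, whose coefficients do not depend on the transversal variable $t$.

A solution with finite energy and zero trace is zero. The classical Dirichlet problem and the $L^p$ Dirichlet problem admit solutions of infinite energy, so for them uniqueness is a separate issue. For $t$-independent systems, Auscher and Egert \cite{AE} derive it from existence for the adjoint regularity problem. Earlier results of this kind, under De Giorgi--Nash--Moser estimates (DGNM), are in \cite{KP,AAAHK}. Behind these conditional theorems lies a basic question: in which classes does uniqueness follow from ellipticity alone?

The counterexamples we know of are unbounded near an isolated boundary point and disappear for large $p$, see \cite{Ax,KKPT}. One may therefore hope that a solution which is continuous up to the boundary and vanishes there must be zero. This is true for real equations by the maximum principle, and for constant coefficients if the domain is smooth \cite{Mi,Sc} or the system is real symmetric \cite{DKV,Ga}.

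We show that it is false in general, and that the exact amount of regularity needed is H\"older continuity of order $1/2$. Below this exponent uniqueness fails for a Lam\'e system with constant complex moduli, on a domain with arbitrarily small Lipschitz constant. There is a second sharp threshold. A nonzero $C^\gamma$ solution with zero boundary values must be singular on a set of dimension at least $d-2+2\gamma$, and this bound cannot be raised.

It follows that the dual hypothesis in \cite{AE} cannot be dropped for any $p$, even under (DGNM). Nor can it be replaced by existence for the Dirichlet problem itself: in our planar example every datum has a solution, and the solutions form an affine space of infinite dimension.

Section~\ref{sec:setup} contains the statements and the plan of the proofs. The positive result is short and comes first (Section~\ref{sec:unique}). We then construct the domain (Section~\ref{sec:domain}), solve an infinite linear system attached to it (Section~\ref{sec:discrete}), and turn its solutions into solutions of \eqref{eq:system} (Section~\ref{sec:below}). Two general lemmas are collected in Section~\ref{sec:technical}.

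\section{Setup, results and strategy of proofs}\label{sec:setup}

\subsection{Notation and general assumptions}

Ellipticity means G\aa rding's inequality
\begin{equation}\label{eq:garding}
\Re\int_\Omega A\nabla\phi\cdot\con{\nabla\phi}\ge\lambda\int_\Omega|\nabla\phi|^2,\qquad \phi\in W^{1,2}_0(\Omega;\IC^m),
\end{equation}
for some $\lambda>0$. A \emph{null solution} is a weak solution $u\in W^{1,2}_{loc}(\Omega)\cap C(\con\Omega)$ that vanishes on $\partial\Omega$. Its \emph{singular set} $\Sigma(u)$ is the closed set of boundary points that have no neighbourhood $O$ with $\nabla u\in L^2(\Omega\cap O)$. We write $\mathcal H^\sigma$ for Hausdorff measure, $\dim$ for Hausdorff dimension, and $\dot C^\gamma$ for the functions with finite H\"older seminorm.

Our examples are Lam\'e systems, acting on $\IC^d$-valued functions:
\begin{equation}\label{eq:lame}
\Le_\kappa u:=i(\kappa-1)\Delta u+2i\nabla\div u,\qquad \Im\kappa>0.
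\end{equation}
Their coefficients $A\xi=-i(\kappa-1)\xi-2i(\operatorname{tr}\xi)I$ satisfy
\begin{equation}\label{eq:legendre}
\Re(A\xi\cdot\con\xi)=(\Im\kappa)\,|\xi|^2,\qquad \xi\in\IC^{d\times d}.
\end{equation}
Thus $\Le_\kappa$ is elliptic in the strongest, pointwise sense.

On $\R^{1+n}_+$, the problem $(D)_p$ with datum $f\in L^p(\R^n;\IC^m)$ asks for a solution whose non-tangential maximal function $N_*u$ is in $L^p$ and which converges non-tangentially to $f$ almost everywhere. In \cite{AE} both conditions are formulated with Whitney averages. We shall verify their pointwise versions, which are stronger. The conical square function is denoted by $S(t\nabla u)$.

\subsection{Main results and consequences}

\begin{thm}\label{thm:unique}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, assume \eqref{eq:garding} and let $0<\gamma\le1/2$. If $u\in C^\gamma(\con\Omega)$ is a null solution with $\mathcal H^{d-2+2\gamma}(\Sigma(u))<\infty$, then $u=0$. In particular, every null solution of class $C^{1/2}(\con\Omega)$ is zero.
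\end{thm}

This is Caccioppoli's classical argument. Our main result is that neither of its two exponents can be improved.

\begin{thm}\label{thm:main}
Let $d\ge2$, $0<2\gamma<s<1$ and $\eps_0>0$. There are $\kappa$ with $\Im\kappa>0$, a bounded Lipschitz domain $D\subset\R^d$ and a compact set $\Sigma\subset\partial D$ with $\dim\Sigma\le d-2+s$ such that the following hold.
\begin{enumerate}
\item[(i)] The boundary $\partial D$ is smooth outside $\Sigma$. Near $\Sigma$ it is a graph with Lipschitz constant at most $\eps_0$.
\item[(ii)] The null solutions of $\Le_\kappa$ in $C^\gamma(\con D)\cap C^\infty(\con D\setminus\Sigma)$ form a space of infinite dimension.
\end{enumerate}
\end{thm}

The next theorem is in the setting of \cite{AE}.

\begin{thm}\label{thm:half}
Let $n\ge1$ and $0<\gamma<1/2$. There is a system $\Le$ of two equations on $\R^{1+n}_+$ with bounded, pointwise accretive, $t$-independent coefficients, such that $\Le$ and $\Le^*$ satisfy (DGNM) and the following hold.
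\begin{enumerate}
\item[(i)] There is an infinite-dimensional space of null solutions with
\begin{equation}\label{eq:decay}
|u(t,x)|+t|\nabla u(t,x)|\lesssim t^\beta(1+t+|x|)^{-n-\beta}
\end{equation}
for some $\beta>0$. If $n=1$, then $\beta=\gamma$.
\item[(ii)] If $n=1$, then for every $2\le p<\infty$ and every $f\in L^p$ the problem $(D)_p$ has a solution with $\|N_*u\|_p\lesssim\|f\|_p$. Moreover, every $f\in\dot C^\gamma$ is the boundary value of a solution with $|\nabla u|\lesssim t^{\gamma-1}$.
\end{enumerate}
\end{thm}

Integrating \eqref{eq:decay} over cones gives $N_*u+S(t\nabla u)\lesssim(1+|x|)^{-n}$. Hence we obtain:

\begin{cor}\label{cor:Dp}
For this system, uniqueness fails in $(D)_p$ for every $1<p<\infty$, and also in the variant with square function control. If $n=1$ and $p\ge2$, then $(D)_p$ is solvable for all data and its null space has infinite dimension.
\end{cor}

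\subsection{Comparison to earlier results}

\begin{rem}[On conditional uniqueness]
Let $n=1$ and $2\le p<\infty$. Corollaries~2.3 and~2.4 of \cite{AE} apply to the system of Theorem~\ref{thm:half}. They show that the adjoint regularity problem in $L^{p'}$ has uniqueness but not existence. So the hypotheses of the two duality theorems in \cite{AE} are genuinely different: one holds here for all these $p$, and the other for none.
\end{rem}

\begin{rem}[On known counterexamples]
For a real $t$-independent equation, $(D)_p$ is solvable for large $p$ by \cite{HKMP}, and the examples in \cite{KKPT,Ax} show that the admissible $p$ depend on the equation. Corner singularities of non-symmetric systems with constant coefficients are studied in \cite{VV}. Recently, Mourgoglou \cite{Mo} disproved existence in the Neumann problem for real $t$-independent equations. By Theorem~\ref{thm:unique}, no example with finitely many singular points can produce a H\"older continuous null solution in a bounded domain.
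\end{rem}

\begin{rem}[On real values of $\kappa$]
For real $\kappa\in(-1,1)$ the operator \eqref{eq:lame} is not strongly elliptic. Null solutions of finite energy can then exist; they are the Cosserat eigenfunctions \cite{Mik}. In the plane, $\kappa=0$ is Bitsadze's equation. Rough domains with null solutions for that equation have been built from conformal maps whose poles accumulate at the boundary, see \cite{Ma,BF}. We use maps of this type, together with Muskhelishvili's method of cancelling poles \cite{Mu}. The new point is to produce null solutions that survive when $\kappa$ leaves the real axis, where those of finite energy disappear.
\end{rem}

\begin{rem}[On the exponent $1/2$]
In our examples, energy enters the domain through the boundary at arbitrarily small scales. A similar flux occurs at corners of media with sign-changing coefficients \cite{BCC}. The pair formed by Theorems~\ref{thm:unique} and~\ref{thm:main} resembles the two halves of Onsager's conjecture \cite{CET,Is}. Passing an error on to the next scale is an idea from the Nash-type iterations used there, although our problem is linear.
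\end{rem}

\begin{rem}[On what is not proved]
The parameter $\kappa$ and the domain depend on $\gamma$, and $\Im\kappa$ is very small. We do not determine the threshold for a single complex equation, or for prescribed ellipticity constants.
\end{rem}

\subsection{Strategy of the proofs}
We work in the plane and start with a small real value $\kappa=\eps$. The domain is the image of the upper half-plane under a map with simple poles indexed by a tree. Each pole has $N$ children, at a scale smaller by a factor $\Lambda$. The Dirichlet problem then reduces exactly to one equation per pole.

We tune the residues so that every family of siblings is resonant, which means that it can oscillate in unison almost without creating an error in its own equations. The price is that a pole can no longer correct every error in its own equation. It hands the remaining part to its children. To remove an error of size $1$ they need amplitude $\Lambda/N$, and this creates an error of size $1/N$ one generation further down. Errors thus decay by $N$ in two generations, which corresponds to the H\"older exponent $\log N/(2\log\Lambda)$.

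Below this exponent the linear system is surjective, with a kernel of infinite dimension. Both properties are stable under perturbation, so we may replace $\eps$ by $\eps+i\delta$.

\subsection{Standard estimates on solutions}\label{sec:standard}
We use three classical facts about strongly elliptic systems with constant coefficients. The last two follow from the Agmon--Miranda maximum principle \cite{Mi,Sc} and the boundary estimates of \cite{ADN}.
\begin{enumerate}
\item[(S1)] A solution in $B(X,r)$ satisfies $|\nabla u(X)|\lesssim r^{-1}\operatorname{osc}_{B(X,r)}u$.
\item[(S2)] On a bounded smooth domain, every datum in $C^\gamma$, $0<\gamma<1$, has a unique solution that is $C^\gamma$ up to the boundary. The solution operator is bounded.
\item[(S3)] If a solution is continuous up to a smooth open piece of the boundary and vanishes there, then it is smooth up to that piece. Its derivatives are locally bounded in terms of $\sup|u|$.
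\end{enumerate}

\section{Uniqueness above the threshold}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\sigma:=d-2+2\gamma$ and $r>0$. Cover $\Sigma(u)$ by finitely many balls $B(X_i,r_i)$ with $X_i\in\Sigma(u)$, $r_i\le r$ and $\sum r_i^\sigma\lesssim 1+\mathcal H^\sigma(\Sigma(u))$. Put
\[
\theta(X):=\min\Big\{1,\ \min_i\big(|X-X_i|/r_i-1\big)_+\Big\}.
\]
Then $\theta u\in W^{1,2}_0(\Omega)$. Since $\nabla u$ is square integrable on $\Omega\cap\supp\theta$, we may test the equation with $\theta^2u$. This gives
\[
\langle A\nabla(\theta u),\nabla(\theta u)\rangle=\langle Au\nabla\theta,\nabla(\theta u)\rangle-\langle A\theta\nabla u,u\nabla\theta\rangle .
\]
Insert $\theta\nabla u=\nabla(\theta u)-u\nabla\theta$ and use \eqref{eq:garding} to obtain
\[
\|\nabla(\theta u)\|_2^2\lesssim\|u\nabla\theta\|_2^2\lesssim\sum_i r_i^{2\gamma-2}r_i^d\lesssim1+\mathcal H^\sigma(\Sigma(u)).
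\]
Letting $r\to0$ shows $u\in W^{1,2}_0(\Omega)$, and then \eqref{eq:garding} yields $u=0$. The last assertion follows from $\mathcal H^{d-1}(\partial\Omega)<\infty$.
\end{proof}

\section{Construction of the domain}\label{sec:domain}

We identify $\R^2$ with $\IC$, denote the upper half-plane by $\IH$ and write $y=\Im\zeta$. The construction has parameters
\begin{equation}\label{eq:param}
0<\eps\le\eta\le\tfrac1{100},\qquad N\in\mathbb N,\qquad 2\le N\le\eta^2\Lambda .
\end{equation}
In this section and the next, $C$ and $O(\cdot)$ stand for absolute constants, and $\eta$ is assumed to be smaller than a suitable absolute constant.

\subsection{The tree}
Let $\cT$ be the tree with root $o$ in which every vertex $v$ has a set $S(v)$ of $N$ children. Its generations are $\cT_j$, $j\ge0$. For $v\in\cT_j$ put $\ell_v=\ell_j:=\Lambda^{-j}$. Let $x_o:=0$, and place the children of $v$ at the points $x_v+k\eta\ell_v/N$, $1\le k\le N$. Set $z_v:=x_v+i\ell_v$.

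By \eqref{eq:param} and induction,
\begin{equation}\label{eq:sep}
\begin{aligned}
&0\le x_w-x_v\le2\eta\ell_v&&\text{if $w$ descends from $v$},\\
&|x_v-x_{v'}|\ge\ell_j/\eta&&\text{if $v,v'\in\cT_j$ are distinct}.
\end{aligned}
\end{equation}
The first line gives $|z_w-z_v|\le\frac32\ell_v$. Hence, for descendants $w$ of $v$,
\begin{equation}\label{eq:far}
|\zeta-\con{z_v}|\ge2\ell_v\quad\Longrightarrow\quad|\zeta-\con{z_w}|\ge\tfrac14|\zeta-\con{z_v}|.
\end{equation}
The points $z_v$ accumulate only on the compact set
\[
E:=\bigcap_j\bigcup_{v\in\cT_j}[x_v,x_v+2\eta\ell_j],
\]
whose upper box dimension is at most $\log N/\log\Lambda<1$. The discs $B_v:=B(z_v,\ell_v/2)$ have disjoint closures, and
\begin{equation}\label{eq:reflect}
\Big|\frac1{\zeta-\con{z_v}}-\frac1{\con\zeta-\con{z_v}}\Big|=\frac{2y}{|\zeta-\con{z_v}|\,|\zeta-z_v|}\le\frac{10y}{|\zeta-\con{z_v}|^2},\qquad\zeta\in\IH\setminus B_v .
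\end{equation}

The poles will interact through the matrix
\[
G_{tv}:=\frac{-4\ell_t\ell_v}{(z_t-\con{z_v})^2},\qquad G_{vv}=1,\qquad |G_{tv}|=|G_{vt}|.
\]
For $t\in\cT_k$ we have
\begin{equation}\label{eq:rows}
\sum_{v\in\cT_j\setminus\{t\}}|G_{tv}|\le C\begin{cases}\Lambda^{j-k}&\text{if }j<k,\\ \eta^2&\text{if }j=k,\\ (N/\Lambda)^{j-k}&\text{if }j>k.\end{cases}
\end{equation}
The first case is Lemma~\ref{lem:sum} and the second follows from \eqref{eq:sep}. For the third, group the vertices by their ancestor in $\cT_k$ and use \eqref{eq:far}.

Finally, let $\sigma_v$ be the sum of $G_{vw}$ over all siblings $w$ of $v$, including $w=v$. In particular, $\sigma_o=1$. By \eqref{eq:rows}, $\sigma_v=1+O(\eta^2)$.

\subsection{The conformal map}
Given complex numbers $m_v$ with $|m_v|\le2$, put
\[
\Phi(\zeta):=\zeta+4\eps\sum_{v\in\cT}\frac{m_v\ell_v^2}{\zeta-\con{z_v}}.
\]
Let $\Phi_j$ be the partial sum over the generations $0,\dots,j$, and let $\Phi_{-1}(\zeta):=\zeta$. Since $\sum_v\ell_v\le2$, the series converges uniformly on $\con\IH$ and $|\Phi(\zeta)-\zeta|\le C\eps$ there. It defines a meromorphic function on $\IC\setminus E$. By Lemma~\ref{lem:sum},
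\begin{equation}\label{eq:second}
|\Phi_j''(\zeta)|\le C\eps/\ell_j\qquad\text{for }y\ge-\ell_j/2 .
\end{equation}

We choose the moduli and phases of the $m_v$ to make each family resonant. This leaves one free direction $e_v$ per family, which we use to keep $\Phi'$ bounded.

\begin{prop}\label{prop:map}
There are numbers $m_v$ with $|m_v|\le2$, and cube roots of unity $e_v$ that agree for siblings, with the following properties.
\begin{enumerate}
\item[(i)] $|\Phi_J'-1|\le C\eps$ on $\con\IH$ for all $J$.
\item[(ii)] The numbers $\tau_v:=m_v/\con{\Phi'(z_v)}$ satisfy $\tau_v\con{\sigma_v}=e_v^2+O(N\Lambda^{-2})$. In particular, $\tau_v=e_v^2+O(\eta^2)$.
\item[(iii)] $|\Phi(\zeta)-\Phi(\con\zeta)|\le Cy$ for $\zeta\in\IH\setminus\bigcup_vB_v$.
\end{enumerate}
\end{prop}

\begin{proof}
We proceed generation by generation, and arrange for all $v\in\cT_j$ that
\begin{equation}\label{eq:induction}
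m_v\con{\sigma_v}=e_v^2\,\con{\Phi_j'(z_v)},\qquad |q_v|\le2,\quad\text{where }q_v:=\frac{\Phi_j'(x_v)-1}{4\eps}.
\end{equation}
At the root take $e_o=1$ and $m_o=1/(1-\eps)$. Then $q_o=m_o$ and \eqref{eq:induction} holds.

Suppose that generation $j$ is complete. For $v\in\cT_j$ choose a cube root of unity $e$ with $\Re(e^2\con{q_v})\le-|q_v|/2$, and set $e_w:=e$ for $w\in S(v)$. Then
\begin{equation}\label{eq:steer}
|q_v+e_w^2|^2\le|q_v|^2-|q_v|+1\le3 .
\end{equation}
In generation $j+1$, the first condition in \eqref{eq:induction} reads
\[
m_w=\frac{e_w^2}{\con{\sigma_w}}\ \con{\Big(\Phi_j'(z_w)+\eps\sum_{w'\in\cT_{j+1}}G_{ww'}m_{w'}\Big)},\qquad w\in\cT_{j+1}.
\]
Here $\Phi_j'(z_w)=1+O(\eps)$, by \eqref{eq:second} and the bound on $q_v$ for the parent $v$ of $w$. By \eqref{eq:rows}, the right-hand side is a contraction of the ball of radius $2$ in $\ell^\infty(\cT_{j+1})$. Its fixed point satisfies $m_w=e_w^2+O(\eta)$.

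We now compute $q_w$. The pole $w$ contributes exactly $m_w$, and the other poles of its generation contribute $O(\eta^2)$. The earlier generations contribute $q_v+O(\eta)$, by \eqref{eq:second} and $|x_w-x_v|\le\eta\ell_j$. So \eqref{eq:steer} gives $|q_w|\le\sqrt3+C\eta\le2$, and the induction is complete.

To prove (i), fix $\zeta\in\con\IH$. Let $j\le J$ be the largest index such that $|\zeta-x_v|\le\ell_j$ for some $v\in\cT_j$, with $j=-1$ if there is none. Then $|\Phi_j'(\zeta)-1|\le C\eps$ by \eqref{eq:second} and \eqref{eq:induction}. Let $w\in\cT_k$ with $j<k\le J$. Its ancestor $v'$ in $\cT_{j+1}$, possibly $w$ itself, has $|\zeta-x_{v'}|>\ell_{j+1}$. Hence $|\zeta-\con{z_w}|\ge\ell_{j+1}/2$ by \eqref{eq:sep}. By Lemma~\ref{lem:sum}, generation $k$ contributes at most $C\eps\ell_k/\ell_{j+1}$ to $\Phi_J'(\zeta)$. Summing over $k$ gives (i).

For $v\in\cT_k$, the third case of \eqref{eq:rows} yields
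\[
|\Phi'(z_v)-\Phi_k'(z_v)|\le2\eps\sum_{j>k}\frac{\ell_j}{\ell_k}\sum_{w\in\cT_j}|G_{vw}|\le C\eps N\Lambda^{-2}.
\]
Together with (i) and \eqref{eq:induction} this proves (ii).

For (iii), let $j$ be the largest index with $\ell_j\ge2y$, again with $j=-1$ if there is none. By (i) and \eqref{eq:second}, $|\Phi_j'|\le C$ on the segment $[\con\zeta,\zeta]$. By \eqref{eq:reflect} and Lemma~\ref{lem:sum}, each generation $k>j$ contributes at most $C\ell_k$ to $\Phi(\zeta)-\Phi(\con\zeta)$. Finally, $\sum_{k>j}\ell_k\le4y$.
\end{proof}

By (i), the function $\Phi(\zeta)-\zeta$ is $C\eps$-Lipschitz on $\con\IH$. Extending it evenly, we extend $\Phi|_{\con\IH}$ to a bi-Lipschitz homeomorphism of the plane. Therefore $\Phi$ maps $\IH$ conformally onto a domain
\begin{equation}\label{eq:Omega}
\Omega=\{z:\ \Im z>h(\Re z)\},\qquad\|h\|_\infty+\|h'\|_\infty\le C\eps .
\end{equation}
Its boundary is real analytic outside the compact set $\Sigma_0:=\Phi(E)\subset B(0,1)$.

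\section{The discrete problem}\label{sec:discrete}

Fix $0<\gamma<1/2$. Let $\sX_p$, $2\le p\le\infty$, be the space of complex sequences on $\cT$ with finite norm
\[
\|a\|_\infty:=\sup_v\ell_v^{-\gamma}|a_v|,\qquad\|a\|_p:=\Big(\sum_v\ell_v|a_v|^p\Big)^{1/p}\quad(p<\infty).
\]
We regard these as real Banach spaces. All their elements satisfy $\sum_v\ell_v|a_v|<\infty$.

Split the matrix $(|G_{tv}|)_{t\ne v}$ as $G^=+G^>+G^<$, according to whether $\ell_v=\ell_t$, $\ell_v>\ell_t$ or $\ell_v<\ell_t$. On every $\sX_p$,
\begin{equation}\label{eq:blocks}
\|G^=\|+\|G^<\|\le C\eta,\qquad\|G^>\|\le C\Lambda^{\gamma-1}\le C\eta .
\end{equation}
For $p=\infty$ this is immediate from \eqref{eq:rows}. For $p<\infty$, apply Schur's test to the block that maps $\cT_j$ to $\cT_k$. Its row sums and, by symmetry, its column sums are given by \eqref{eq:rows}. Taking the weights into account, its norm is at most $C\eta^2$ if $j=k$, at most $C\Lambda^{j-k}$ if $j<k$, and at most $C(N/\Lambda)^{(j-k)/p'}\le C\eta^{j-k}$ if $j>k$. Summing over $j-k$ gives \eqref{eq:blocks}.

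Consequently, the antilinear operator
\[
(Ta)_v:=\tau_v\,\con{(Ga)_v}
\]
is bounded on every $\sX_p$.

\begin{prop}\label{prop:parametrix}
There is a real linear operator $R$ such that, on every $\sX_p$,
\[
\|R\|\le C\Lambda^{1+\gamma}/N,\qquad\|(I-T)R-I\|\le C\big(\eta+\Lambda^{2\gamma}/N\big).
\]
Moreover, $\Re\big(\con{e_w}(Rb)_w\big)$ takes the same value at all siblings $w$.
\end{prop}

\begin{proof}
Let $e_v'$ be the common value of $e_w$ for $w\in S(v)$. Since $e_v\con{e_v'}$ is a cube root of unity, its real part has modulus at least $1/2$. So every sequence $b$ can be written uniquely as
\begin{equation}\label{eq:split}
b_v=2i\alpha_ve_v-\beta_ve_v^2\con{e_v'},\qquad\alpha_v,\beta_v\in\R,\quad|\alpha_v|,|\beta_v|\le2|b_v|.
\end{equation}
Define
\[
Rb:=\sum_v\big(\alpha_vf^v+\beta_vh^v\big),\qquad f^v:=ie_v\mathbf 1_{\{v\}},\qquad h^v:=\frac{\Lambda}{4N}\,e_v'\mathbf 1_{S(v)} .
\]
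The assertion about siblings is clear. Put $b^*_w:=(\Lambda/N)|b_v|$ for $w\in S(v)$, and $b^*_o:=0$. Then $\|b^*\|_p\le\Lambda^{1+\gamma}N^{-1}\|b\|_p$, which gives the bound on $R$.

We evaluate $(I-T)f^v$ and $(I-T)h^v$ at a vertex $t$. By Proposition~\ref{prop:map}(ii),
\[
((I-T)f^v)_v=ie_v+i\tau_v\con{e_v}=2ie_v+O(\eta^2).
\]
At $t\ne v$ the modulus is at most $2|G_{tv}|$. For $h^v$ there are four cases.

\emph{Case 1: $t=v$.} For $w\in S(v)$ we have $G_{vw}=4\Lambda^{-1}(1+O(\eta))$. Hence
\[
((I-T)h^v)_v=-e_v^2\con{e_v'}+O(\eta).
\]

\emph{Case 2: $t\in S(v)$.} Here we use the resonance. Proposition~\ref{prop:map}(ii) gives
\[
|((I-T)h^v)_t|=\frac{\Lambda}{4N}\,\big|e_t-\tau_t\con{\sigma_t}\,\con{e_t}\big|\le\frac C\Lambda\le C|G_{tv}|.
\]

\emph{Case 3: $\ell_t\ge\ell_v/\Lambda$, with $t\ne v$ and $t\notin S(v)$.} Then $|z_t-\con{z_v}|\ge2\ell_v$. This is obvious if $\ell_t\ge\ell_v$, and follows from \eqref{eq:sep} otherwise. By \eqref{eq:far}, $|G_{tw}|\le16\Lambda^{-1}|G_{tv}|$ for $w\in S(v)$. So $|((I-T)h^v)_t|\le C|G_{tv}|$.

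\emph{Case 4: $\ell_t<\ell_v/\Lambda$.} We use the trivial bound
\[
|((I-T)h^v)_t|\le\frac\Lambda N\sum_{w\in S(v)}|G_{tw}|,
\]
and note that $\ell_w>\ell_t$ in this sum.

By \eqref{eq:split}, the main terms at $t=v$ add up to $b_t$. We obtain the pointwise estimate
\[
|(I-T)Rb-b|\le C\big(\eta|b|+(G^=+G^>+G^<)|b|+G^>b^*\big).
\]
By \eqref{eq:blocks}, the last term has norm at most $C\Lambda^{\gamma-1}\Lambda^{1+\gamma}N^{-1}\|b\|_p$, and the others at most $C\eta\|b\|_p$.
\end{proof}

We now fix the parameters. Let $2\gamma<s<1$ and $\eps_0>0$. Choose $\eta$ so small that all the preceding arguments apply and $C\eta\le1/4$ in Proposition~\ref{prop:parametrix}. Take $\eps\le\eta$ so small that $C\eps\le\eps_0$ in \eqref{eq:Omega}. Put $N:=\lfloor\Lambda^s\rfloor$, with $\Lambda$ so large that \eqref{eq:param} holds and $\Lambda^{2\gamma}\le\eta N$. Then $\|(I-T)R-I\|\le1/2$ on every $\sX_p$.

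For $\delta>0$ let
\[
\kappa_1=\kappa:=\eps+i\delta,\qquad\kappa_2:=\con\kappa,\qquad k^*:=3-k\quad(k=1,2).
\]
On pairs $a=(a^1,a^2)$ of sequences define
\[
(Ma)^k:=\frac{\kappa_k}{\eps}\,a^k-Ta^{k^*}.
\]

\begin{cor}\label{cor:M}
If $\delta$ is small enough, then $M$ has a bounded real linear right inverse on $\sX_p^2$ for all $2\le p\le\infty$, and its kernel in $\sX_\infty^2$ has infinite dimension.
\end{cor}

\begin{proof}
Use the coordinates $(c,c')$ given by $a^1=c+ic'$ and $a^2=c-ic'$. Since $T$ is antilinear, for $\delta=0$ the operator $M$ acts as $I-T$ on each coordinate. Let $\mathbf R$ act as $R$ on each coordinate. In the norm $\|c\|_p+\|c'\|_p$ we obtain
\[
\|M\mathbf R-I\|\le\tfrac12+C\frac\delta\eps\,\frac{\Lambda^{1+\gamma}}N .
\]
For small $\delta$, independent of $p$, the operator $M\mathbf R$ is therefore invertible, and $\mathbf R(M\mathbf R)^{-1}$ is a right inverse of $M$.

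The map $a\mapsto a-\mathbf R(M\mathbf R)^{-1}Ma$ takes values in $\ker M$. It is injective on any subspace that meets the range of $\mathbf R$ only in $0$. Select one child $w$ of every vertex, and consider the pairs $(c,0)$ in which $c$ is a finite real combination of the sequences $e_w\mathbf 1_{\{w\}}$. They form such a subspace, by the last assertion of Proposition~\ref{prop:parametrix} and $N\ge2$. Its dimension is infinite.
\end{proof}

From now on $\delta$ is fixed, and constants may depend on all the parameters.

\section{Non-uniqueness below the threshold}\label{sec:below}

\subsection{From sequences to solutions}
To a $\IC^2$-valued function $u=(u^1,u^2)$ we associate
\[
U_1:=u^1+iu^2,\qquad U_2:=\con{u^1-iu^2}.
\]
This correspondence is real linear and bijective. With $\partial=\partial/\partial z$ we have $\div u=\partial U_1+\con{\partial U_2}$. It follows that $\Le_\kappa u=0$ if and only if $\kappa_k\partial U_k+\con{\partial U_{k^*}}$ is holomorphic for $k=1,2$.

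Let $\varphi_k,\psi_k$ be holomorphic on $\IH$ and put $g_k:=\varphi_k'/\Phi'$. The Kolosov--Muskhelishvili formula
\begin{equation}\label{eq:KM}
U_k\circ\Phi=\kappa_k\varphi_k-\Phi\,\con{g_{k^*}}-\con{\psi_k}
\end{equation}
defines a solution in $\Omega$. Indeed, $(\partial U_k)\circ\Phi=\kappa_kg_k-\con{g_{k^*}}$, and so
\begin{equation}\label{eq:recover}
\big(\kappa_k\partial U_k+\con{\partial U_{k^*}}\big)\circ\Phi=(\kappa_k^2-1)g_k .
\end{equation}

Let $F_1,F_2$ be holomorphic on $\IH$, and suppose that $a\in\sX_p^2$ solves
\begin{equation}\label{eq:discrete}
(Ma)^k_v=4\tau_v\ell_v\,\con{F_{k^*}'(z_v)/\kappa_{k^*}},\qquad v\in\cT,\quad k=1,2.
\end{equation}
Define
\[
\phi_k(\zeta):=\sum_v\frac{a^k_v\ell_v}{\zeta-\con{z_v}},\qquad\varphi_k:=\frac{F_k}{\kappa_k}+\phi_k,
\]
so that $\phi_k$ is meromorphic on $\IC\setminus E$. With $g_k=\varphi_k'/\Phi'$ as above, put
\begin{equation}\label{eq:W}
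W_k(\zeta):=\kappa_k\big(\phi_k(\zeta)-\phi_k(\con\zeta)\big)-\big(\Phi(\zeta)-\Phi(\con\zeta)\big)\con{g_{k^*}(\zeta)} .
\end{equation}
We also need the majorants
\[
Q_a(\zeta):=y\sum_v\frac{(|a^1_v|+|a^2_v|)\ell_v}{|\zeta-\con{z_v}|^2},\qquad
Q_F(\zeta):=y\sup_{\substack{|\zeta'-\zeta|\le2y\\ \Im\zeta'\ge y/3}}\big(|F_1'(\zeta')|+|F_2'(\zeta')|\big).
\]

\begin{lem}\label{lem:W}
The singularities of $W_k$ at the points $z_v$ are removable, and $|W_k|\lesssim Q_a+Q_F$ on $\IH$. For any holomorphic $H_1,H_2$, the formula
\begin{equation}\label{eq:ansatz}
U_k\circ\Phi=F_k+\con{H_k}+W_k
\end{equation}
defines a solution of $\Le_\kappa u=0$ in $\Omega$.
\end{lem}

\begin{proof}
The function $\kappa_k\phi_k(\con\zeta)-\Phi(\con\zeta)\con{g_{k^*}(\zeta)}$ is antiholomorphic on $\IH$, apart from at most simple poles at the points $z_v$. The coefficient of $(\con\zeta-\con{z_v})^{-1}$ is
\[
\kappa_ka_v^k\ell_v-4\eps m_v\ell_v^2\,\con{g_{k^*}(z_v)} .
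\]
Since $4\ell_v\phi_k'(z_v)=(Ga^k)_v$, the vanishing of these coefficients is precisely \eqref{eq:discrete}. So the poles are removable, and \eqref{eq:ansatz} has the form \eqref{eq:KM}.

We have $y|\phi_k'|+y|g_k|\lesssim Q_a+Q_F$. Outside the discs $B_v$, the bound on $W_k$ now follows from \eqref{eq:reflect} and Proposition~\ref{prop:map}(iii). Near $\con{B_v}$, the function
\[
W_k-\kappa_k\big(\phi_k-\phi_k(z_v)\big)+\big(\Phi-\Phi(z_v)\big)\con{g_{k^*}}
\]
is antiholomorphic. By the maximum principle and the estimate on $\partial B_v$,
\[
\sup_{B_v}|W_k|\lesssim\sup_{B_v}Q_a+\ell_v\sup_{B_v}\big(|F_1'|+|F_2'|\big).
\]
The right-hand side is bounded by a multiple of $Q_a(\zeta)+Q_F(\zeta)$ for every $\zeta\in B_v$.
\end{proof}

\begin{prop}\label{prop:graph}
Let $\Omega$ be the domain \eqref{eq:Omega} and $\rho(z):=\dist(z,\partial\Omega)$.
\begin{enumerate}
\item[(i)] There is an injective real linear map $a\mapsto u_a$ from $\ker M\subset\sX^2_\infty$ to the null solutions of $\Le_\kappa$ in $\Omega$, with
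\[
|u_a|+\rho|\nabla u_a|\lesssim\|a\|_\infty\,\rho^\gamma(1+|z|)^{-1-\gamma}.
\]
Moreover, $\|a\|_\infty\lesssim\sup_{\Omega\cap B(0,2)}\rho^{1-\gamma}|\nabla u_a|$.
\item[(ii)] Every $f\in\dot C^\gamma(\partial\Omega)$ is the boundary value of a solution $P_\Omega f\in C(\con\Omega)$, depending real linearly on $f$, with $|\nabla P_\Omega f|\lesssim\|f\|_{\dot C^\gamma}\rho^{\gamma-1}$.
\item[(iii)] For $2\le p<\infty$, every $f\in L^p(\partial\Omega)$ is almost everywhere the non-tangential limit of a solution with $\|N_*u\|_p\lesssim\|f\|_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Phi$ is bi-Lipschitz, $\rho\circ\Phi\sim y$, and non-tangential approach is preserved. For $a\in\sX_\infty^2$, Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:Qa}
Q_a(\zeta)\lesssim\|a\|_\infty\sum_j\frac{y\,\ell_j^\gamma}{y+\ell_j}\lesssim\|a\|_\infty\,y^\gamma .
\end{equation}

For (i), take $F_k=H_k=0$ in \eqref{eq:ansatz}. For $|\zeta|\ge3$ we also have $Q_a(\zeta)\lesssim\|a\|_\infty\,y|\zeta|^{-2}$. This and \eqref{eq:Qa} give the bound on $u_a$, and (S1) gives the bound on its gradient. Conversely, \eqref{eq:discrete} implies $|a_v^k|\lesssim\ell_v|g_{k^*}(z_v)|$, and \eqref{eq:recover} gives $|g_{k^*}(z_v)|\lesssim|\nabla u_a(\Phi(z_v))|$. As $\Phi(z_v)\in B(0,2)$, we obtain the last estimate and injectivity.

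For (ii) and (iii), let $f_1,f_2$ be associated with $f$ as $U_1,U_2$ are with $u$. Write the Poisson extension of $f_k\circ\Phi$ as $F_k+\con{H_k}$ with $F_k,H_k$ holomorphic.

In case (ii) we have $|F_k'|+|H_k'|\lesssim\|f\|_{\dot C^\gamma}y^{\gamma-1}$. So the right-hand side of \eqref{eq:discrete} lies in $\sX_\infty^2$, and we solve for $a$ by Corollary~\ref{cor:M}. Lemma~\ref{lem:W} and \eqref{eq:Qa} give $|W_k|\lesssim\|f\|_{\dot C^\gamma}y^\gamma$. Hence \eqref{eq:ansatz} has boundary value $f$, and (S1) gives the gradient bound.

In case (iii) we may take $F_k,H_k$ in the Hardy space $H^p(\IH)$, with norms controlled by $\|f\|_p$. The intervals $I_v:=[x_v-\ell_v,x_v-\ell_v/2]$ are pairwise disjoint by \eqref{eq:sep}. With cones of sufficiently large aperture, $\ell_v|F_k'(z_v)|\lesssim\inf_{I_v}N_*F_k$. So the right-hand side of \eqref{eq:discrete} lies in $\sX_p^2$, and we find a solution with $\|a\|_p\lesssim\|f\|_p$.

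For $x\in I_v$ and $\zeta\in\IH$ we have $|\zeta-x|\le3|\zeta-\con{z_v}|$. Therefore $Q_a$ is dominated by a multiple of the Poisson integral of $\sum_v(|a^1_v|+|a^2_v|)\mathbf 1_{I_v}$. By the maximal theorem, $\|N_*Q_a\|_p\lesssim\|a\|_p$. Cauchy's estimate gives $\|N_*Q_F\|_p\lesssim\|f\|_p$, and it shows that $Q_F\to0$ non-tangentially wherever $F_1$ and $F_2$ have non-tangential limits. Finally, $Q_a(\zeta)=O(y)$ near every real point outside the null set $E$. So \eqref{eq:ansatz} has the required properties.
\end{proof}

The null solutions satisfying a given estimate form a complex vector space. Hence infinite real dimension, as provided by Corollary~\ref{cor:M}, is the same as infinite complex dimension.

\subsection{Proof of Theorem~\ref{thm:half}}
Let $n=1$ first. The map $(t,x)\mapsto x+i(t+h(x))$ is bi-Lipschitz from $\R^{1+1}_+$ onto $\Omega$ and has unit Jacobian in absolute value. It pulls $\Le_\kappa$ back to a system $\Le$ with bounded $t$-independent coefficients, which are pointwise accretive by \eqref{eq:legendre}. Weak solutions of $\Le$ and $\Le^*$ are pull-backs of solutions to systems with constant coefficients. They are therefore locally Lipschitz with scale-invariant bounds, so (DGNM) holds. All remaining assertions are contained in Proposition~\ref{prop:graph}.

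For $n\ge2$ write $x=(x_1,x')$ and take the system $\Le-\Delta_{x'}$, where $\Le$ acts in $(t,x_1)$. It is again the pull-back of a system with constant coefficients. Let $v\ne0$ be a planar null solution as above. Away from the singular set, (S3) shows that $\nabla v$ is locally bounded up to the boundary. Let $\chi\in C_0^\infty(\R^2)$ be $1$ on a large ball containing the singular set. Then $\chi v\notin W^{1,2}(\R^{1+1}_+)$. Otherwise $v$ would have locally finite energy, and Caccioppoli's inequality on large balls, together with \eqref{eq:decay}, would force $v=0$.

By \v Sne\u\i berg's lemma \cite{Sn}, $\Le+1:W_0^{1,q}\to W^{-1,q}$ is invertible on the half-plane for some $q>2$. Let $\omega:=e^{-c(1+t^2+x_1^2)^{1/2}}$. Conjugation by $\omega$ changes the operator by $O(c)$. So for small $c>0$ and $\mu$ near $1$, the operator
\[
\Le+\mu:\ \omega W_0^{1,q}\to\omega W^{-1,q}
\]
is invertible, and its inverse is smooth in $\mu$. The distribution
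\[
(\Le+\mu)(\chi v)=-\div(Av\nabla\chi)-A\nabla v\cdot\nabla\chi+\mu\chi v
\]
belongs to $\omega W^{-1,q}$. Let $w_\mu\in\omega W_0^{1,q}\subset W^{1,2}_0$ be its preimage, and put $v_\mu:=\chi v-w_\mu$. Then $(\Le+\mu)v_\mu=0$ and $v_\mu\ne0$. By Morrey's inequality, $v_\mu$ and all its derivatives in $\mu$ are $O(t^\beta\omega)$, where $\beta:=\min\{\gamma,1-2/q\}$.

For smooth $\vartheta$ supported near $1$, put
\[
u(t,x_1,x'):=\int_{\R^{n-1}}e^{i\xi\cdot x'}\,\vartheta(|\xi|^2)\,v_{|\xi|^2}(t,x_1)\,d\xi .
\]
This is a null solution of $\Le-\Delta_{x'}$. Integration by parts in $\xi$ and (S1) give \eqref{eq:decay}. The map $\vartheta\mapsto u$ is injective, which proves (i). \qed

\subsection{Proof of Theorem~\ref{thm:main}}
We first cut $\Omega$ down to a bounded planar domain, and then rotate it. Write $B_r:=B(0,r)$.

Round off the corners of $\{z\in\Omega:|\Re z|<4,\ \Im z<4\}$. This gives a bounded domain $D_0\subset\Omega$ that agrees with $\Omega$ in $B_3$ and has smooth boundary outside $\Sigma_0$. Replacing $h$ near $\Sigma_0$ by a slightly smaller smooth function gives a smooth domain $D_1\supset D_0$ that agrees with $D_0$ outside $\con{B_2}$.

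Let $\mathcal S\subset C^\gamma(\con{D_0})$ be the closed subspace of solutions to $\Le_\kappa u=0$, and let
\[
\operatorname{Tr}:\mathcal S\to C^\gamma(\partial D_0)
\]
be the restriction map. We verify the two hypotheses of Lemma~\ref{lem:index}.

Let $\chi\in C_0^\infty(B_3)$ be $1$ near $\con{B_2}$. For $f\in C^\gamma(\partial D_0)$, extend $\chi f$ by zero to $\partial\Omega$ and $(1-\chi)f$ by zero to $\partial D_1$. Put
\[
Pf:=\big(P_\Omega(\chi f)+P_{D_1}((1-\chi)f)\big)\big|_{D_0},
\]
where $P_\Omega$ comes from Proposition~\ref{prop:graph} and $P_{D_1}$ from (S2). Then $P$ maps boundedly into $\mathcal S$. The error $P_\Omega(\chi f)-\chi f$ vanishes on $\partial D_0\cap B_3$, and by (S3) it is locally Lipschitz on $\partial D_0\setminus\supp\chi$. Likewise, the error $P_{D_1}((1-\chi)f)-(1-\chi)f$ vanishes on $\partial D_0\setminus\con{B_2}$ and is Lipschitz near $\con{B_2}$. The Lipschitz bounds are controlled by $\|f\|_{C^\gamma}$. So $\operatorname{Tr}P-I$ is compact.

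Next, by Proposition~\ref{prop:graph}(i) and (S1), the map $a\mapsto u_a|_{D_0}$ embeds $\ker M$ isomorphically into $\mathcal S$. Its range is a closed real subspace of infinite dimension. The trace of $u_a$ vanishes on $\partial D_0\cap B_3$, and by (S3) it is Lipschitz outside $B_2$, with a bound in terms of $\|a\|_\infty$. So $\operatorname{Tr}$ is compact on this subspace.

By Lemma~\ref{lem:index}, $\operatorname{Tr}$ and all operators close to it have kernels of infinite dimension. In view of (S3), this proves the theorem for $d=2$, with $D=D_0$ and $\Sigma=\Sigma_0$.

For $d\ge3$, write the points of $\R^d$ as $(r\theta,x_d)$ with $r\ge0$ and $\theta\in\mathbb S^{d-2}$. For large $L$ let
\[
D:=\{(r\theta,x_d):(r-L,x_d)\in D_0\},
\]
and let $\Sigma$ be obtained from $\Sigma_0$ in the same way. Then (i) holds and $\dim\Sigma\le d-2+s$. Consider fields $u^1\theta+u^2\mathbf e_d$, where $u=(u^1,u^2)$ depends on $(r-L,x_d)\in D_0$. The divergence of such a field is $\div u+(d-2)u^1/r$. The two components of its Laplacian are
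\[
\Delta u^1+\frac{d-2}{r}\,\partial_ru^1-\frac{d-2}{r^2}\,u^1,\qquad\Delta u^2+\frac{d-2}r\,\partial_ru^2 .
\]
So the Lam\'e system in $D$ becomes the planar system
\begin{equation}\label{eq:axial}
\Le_\kappa u+\div(K_1u)+K_0u=0\quad\text{in }D_0,
\end{equation}
with smooth coefficients $K_0,K_1$ of size $O(1/L)$.

Let $\Gamma$ be the fundamental solution of the planar operator $\Le_\kappa$, and put
\[
Ju:=\Gamma*\big(\div(\mathbf 1_{D_0}K_1u)+\mathbf 1_{D_0}K_0u\big).
\]
Since $|\nabla^j\Gamma(X)|\lesssim|X|^{-j}$ for $j=1,2$, the operator $J$ maps $L^\infty(D_0)$ into $C^\gamma(\con{D_0})$ with norm $O(1/L)$. For large $L$ and $v\in\mathcal S$, the function $u=(I+J)^{-1}v$ solves \eqref{eq:axial}. The map $v\mapsto u|_{\partial D_0}$ differs from $\operatorname{Tr}$ by $O(1/L)$, so its kernel has infinite dimension. This yields an infinite-dimensional space of null solutions in $C^\gamma(\con D)$. They are smooth on $\con D\setminus\Sigma$ by (S3). \qed

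\section{Technical lemmas}\label{sec:technical}

\begin{lem}\label{lem:sum}
Let $\ell>0$, and let $z_k=x_k+i\ell$ be finitely many points with $|x_k-x_{k'}|\ge\ell$ for $k\ne k'$. Let $\Im\zeta\ge-\ell/2$ and $r:=\min_k|\zeta-\con{z_k}|$. Then $r\ge\Im\zeta+\ell$ and
\[
\sum_k\frac1{|\zeta-\con{z_k}|^2}\le\frac C{\ell r},\qquad\sum_k\frac1{|\zeta-\con{z_k}|^3}\le\frac C{\ell^3}.
\]
\end{lem}

\begin{proof}
We have $2|\zeta-\con{z_k}|^2\ge r^2+(\Re\zeta-x_k)^2$. Comparison with an integral bounds the first sum by $4r^{-2}+2\pi(\ell r)^{-1}$. Both estimates follow, because $r\ge\ell/2$.
\end{proof}

\begin{lem}\label{lem:index}
Let $B:Y\to Z$ be a bounded operator between complex Banach spaces. Suppose that $BP-I$ is compact for some bounded real linear $P:Z\to Y$, and that $B$ is compact on a closed real subspace of infinite dimension. Then every operator sufficiently close to $B$ has a kernel of infinite dimension.
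\end{lem}

\begin{proof}
The range of $B$ contains that of the Fredholm operator $BP$. So it is closed and has finite codimension. If $\ker B$ had finite dimension, then $B$ would be bounded below on a closed subspace of finite codimension, which contradicts the second hypothesis. Hence $B$ is semi-Fredholm of index $+\infty$. This property is stable under small perturbations \cite[Theorem~IV.5.17]{Ka}.
\end{proof}

\end{document}
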